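\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Schauder estimates for boundary-degenerate elliptic operators]
{A short proof of the Schauder a priori estimates for boundary-degenerate elliptic linear second-order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feehan--Pop a priori Schauder estimates, of every order, for elliptic operators whose second-order coefficients vanish linearly at the boundary of a half-space and whose drift points inward. The key step splits a function into a tangential average and a remainder. The weak maximum principle on a tall slab bounds the remainder, and a single integration in the normal variable shows that the average is nearly affine. No auxiliary equation is solved, and the only result quoted is the classical interior Schauder estimate for strictly elliptic operators.
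\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
This article concerns elliptic operators which degenerate along part of the boundary of their domain, in such a way that no boundary condition is needed there. Examples come from the Heston stochastic volatility model and from the linearized porous medium equation. P. M. N. Feehan and C. A. Pop \cite{FP} developed a Schauder theory for these operators in the H\"older spaces of P. Daskalopoulos and R. Hamilton \cite{DH}. Our aim is to give a simpler proof of their main a priori estimate.

Let $d\geq 2$ and let $\sO$ be an open, possibly unbounded, subset of $\HH:=\RR^{d-1}\times(0,\infty)$. Write $\partial_1\sO:=\partial\sO\cap\HH$, let $\partial_0\sO$ be the interior of $\partial\sO\cap\partial\HH$ relative to $\partial\HH$, and put $\underline\sO:=\sO\cup\partial_0\sO$ and $\height(\sO):=\sup_{x\in\sO}x_d$. We study the operator
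\begin{equation}
\label{eq:A}
Au:=-x_d\,a^{ij}D_{ij}u-b^iD_iu+cu,
\end{equation}
whose coefficients are real-valued functions on $\underline\sO$, the matrix $a=(a^{ij})$ being symmetric and non-negative definite.

\subsection{Summary of main results}
We prove the following theorem, which is \cite[Theorem 1.1]{FP}. The function spaces are recalled in Definition \ref{defn:Spaces}.

\begin{thm}[A priori Schauder estimate up to the degenerate boundary]
\label{thm:Main}
Let $\alpha\in(0,1)$, let $k\geq0$ be an integer, and let $b_0,d_0,\lambda_0,\Lambda,\nu$ be positive. Suppose that $\sO'\subset\sO\subset\HH$ are open, with $\height(\sO)\leq\nu$ and $\dist(\partial_1\sO',\partial_1\sO)\geq d_0$, and that the coefficients of $A$ lie in $C^{k,\alpha}_s(\underline\sO)$ and satisfy
\begin{gather}
\label{eq:Holder}
\|a\|_{C^{k,\alpha}_s(\bar\sO)}+\|b\|_{C^{k,\alpha}_s(\bar\sO)}+\|c\|_{C^{k,\alpha}_s(\bar\sO)}\leq\Lambda,
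\\
\label{eq:Elliptic}
a^{ij}\xi_i\xi_j\geq\lambda_0|\xi|^2\quad\text{on }\sO,\quad\forall\,\xi\in\RR^d,
\\
\label{eq:Drift}
b^d\geq b_0\quad\text{on }\partial_0\sO.
\end{gather}
Then every $u\in C^{k,2+\alpha}_s(\underline\sO)$ satisfies
\begin{equation}
\label{eq:Main}
\|u\|_{C^{k,2+\alpha}_s(\bar\sO')}\leq C\left(\|Au\|_{C^{k,\alpha}_s(\bar\sO)}+\|u\|_{C(\bar\sO)}\right),
\end{equation}
where $C=C(\alpha,b_0,d,d_0,k,\lambda_0,\Lambda,\nu)$.
\end{thm}

The difficulty lies in the case $k=0$ with constant coefficients. Our contribution is the proof of that case, in Proposition \ref{prop:Affine} and Theorem \ref{thm:Model}. We do not revisit the existence and regularity theorems of \cite{FP}, which combine the a priori estimate with a construction of solutions.

\subsection{Connections with previous research}
Estimates of this kind go back to the work of Daskalopoulos and Hamilton \cite{DH} and H. Koch \cite{Koch} on the linearized porous medium equation. The former uses polynomial approximation and the latter uses bounds for the fundamental solution. The proof of Theorem \ref{thm:Main} in \cite{FP} follows the plan of \cite{DH}. For constant coefficients it has four ingredients:
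\begin{enumerate}
\item derivative estimates for solutions of the homogeneous equation, based on A. Brandt's finite-difference method \cite[\S3]{FP};
\item existence of smooth solutions on a slab, obtained from the Fourier transform and confluent hypergeometric functions \cite[Appendix B]{FP};
\item Taylor remainder estimates, derived from the first two ingredients by comparing approximations at different scales \cite[\S4]{FP};
\item a case-by-case assembly of the H\"older seminorms from these and the classical interior estimates, followed by an approximation argument for functions which are not smooth \cite[\S\S5--6]{FP}.
\end{enumerate}
We replace the first three by Proposition \ref{prop:Affine}, and the fourth by an argument which treats all pairs of points at once and applies directly in $C^{2+\alpha}_s$.

Other methods have been used for related operators. C. L. Epstein and R. Mazzeo \cite{EM} treat Kimura operators through explicit heat kernels, and Pop \cite{Pop} localizes their estimates. Divergence-form equations with a power weight are treated through blow-up and Liouville theorems by Y. Sire, S. Terracini, and S. Vita \cite{STV}; see also \cite{DJV}. Schauder estimates for degenerate parabolic Dirichlet problems appear in \cite{JTXZ,KLY}. Our argument uses no kernels, compactness, or Liouville theorem.

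Several of the ideas that we use are known. Approximating $u$ by a polynomial, with an error that is a small multiple of the seminorm being estimated, is M. V. Safonov's method; see \cite[\S\S3.3--3.4]{Krylov}. Proving Schauder estimates by mollification is due to N. S. Trudinger \cite{Trudinger}. The work closest in technique to ours is that of H. Dong and S. Kim \cite{DK}, who combine these two ideas with the maximum principle, mollifying in some of the variables on a scale much larger than the one under study. They solve an auxiliary Dirichlet problem and estimate the derivatives of its solution; the tall slab described below lets us omit both steps. From \cite{FP} we borrow the integrating factor in the normal variable \cite[Lemma 3.6]{FP} and the order in which derivatives are taken when $k\geq1$ \cite[Theorem 7.1]{FP}. Freezing of coefficients and localization are standard. The three elementary lemmas in our appendices are versions of results in \cite[Appendices A and C]{FP}, and we prove them in full.

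\subsection{Outline and mathematical highlights of the article}
Section \ref{sec:Preliminaries} recalls the H\"older spaces. Section \ref{sec:Affine} contains the main idea. Suppose that the coefficients are constant, and let $M$ be the $C^\alpha_s$ seminorm of $(Du,x_dD^2u)$. Since $x_dD^2u$ vanishes on $\partial\HH$, we have
$$
|D^2u|\leq Mx_d^{\alpha/2-1}.
$$
We use this bound \emph{far} from the boundary, where it says that $D^2u$ is small. Let $v$ be the tangential average of $u$ on a large scale $T$. On the top of a slab of height $T^4$, the remainder $u-v$ is at most a small multiple of $M$. The maximum principle needs no data on the bottom of the slab, and so it carries this bound down to $\partial\HH$. At unit scale, $v$ is almost one-dimensional, and an ordinary differential equation shows that it is almost affine.

In Section \ref{sec:Model} we deduce the estimate for constant coefficients, and in Section \ref{sec:Variable} we prove Theorem \ref{thm:Main}. Appendix \ref{sec:MaximumPrinciple} contains the maximum principle, and Appendix \ref{sec:Interpolation} contains two consequences of the Mean Value Theorem.

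\subsection{Notation and conventions}
We write $x=(x',x_d)$, sum over repeated indices $i,j$ from $1$ to $d$, and denote the standard basis of $\RR^d$ by $e_1,\ldots,e_d$. Throughout,
$$
\gamma:=\alpha/2,\qquad Q_r:=(-r,r)^{d-1}\times(0,r),\qquad Gu:=(Du,\,x_dD^2u).
$$
Vectors and matrices carry the Euclidean norm; summing the norms of their entries instead only changes the constants. A compact support in $\bar\HH$ is allowed to meet $\partial\HH$. The letter $C$ denotes a constant which may change from line to line and, unless we say otherwise, depends only on $\alpha,b_0,d,\lambda_0,\Lambda$.

\section{Preliminaries}
\label{sec:Preliminaries}
The \emph{cycloidal distance} between distinct points $x,y\in\bar\HH$ is
$$
s(x,y):=\frac{|x-y|}{\sqrt{x_d+y_d+|x-y|}}.
$$

\begin{defn}[Daskalopoulos--Hamilton H\"older spaces \cite{DH,FP}]
\label{defn:Spaces}
For an open set $U\subset\HH$, let $\|u\|_{0;U}=\|u\|_{C(\bar U)}:=\sup_U|u|$ and
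\begin{gather*}
[u]_U:=\sup_{x,y\in U,\ x\neq y}\frac{|u(x)-u(y)|}{s(x,y)^\alpha},
\qquad
\|u\|_{\alpha;U}:=\|u\|_{0;U}+[u]_U,
\\
\|u\|_{k,\alpha;U}=\|u\|_{C^{k,\alpha}_s(\bar U)}:=\sum_{|\beta|\leq k}\|D^\beta u\|_{\alpha;U},
\\
\|u\|_{k,2+\alpha;U}=\|u\|_{C^{k,2+\alpha}_s(\bar U)}:=\|u\|_{k+1,\alpha;U}+\sum_{|\beta|=k+2}\|x_dD^\beta u\|_{\alpha;U}.
\end{gather*}
The spaces $C^{k,\alpha}_s(\bar U)$ and $C^{k,2+\alpha}_s(\bar U)$ consist of the functions in $C^k(U)$ and $C^{k+2}(U)$, respectively, whose norms are finite. Writing $\underline U$ in place of $\bar U$ means that this is required on each open $V\subset U$ whose closure is a compact subset of $\underline U$. We omit $k$ when it is zero.
\end{defn}

For $x,y\in\HH$, the definition of $s$ gives
\begin{equation}
\label{eq:Distances}
\frac{\min\{1,|x-y|\}}{\sqrt{1+x_d+y_d}}\leq s(x,y)\leq\min\left\{|x-y|^{1/2},\ \frac{|x-y|}{\sqrt{x_d+y_d}}\right\}.
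\end{equation}
In particular,
\begin{equation}
\label{eq:Euclidean}
|g(x)-g(y)|\leq[g]_U\,|x-y|^\gamma,\quad\forall\,x,y\in U,
\end{equation}
so functions in $C^\alpha_s(\bar U)$ extend continuously to $\bar U$. When $\height(U)\leq\nu$, we also have
\begin{equation}
\label{eq:Product}
[gh]_U\leq[g]_U\|h\|_{0;U}+\|g\|_{0;U}[h]_U,
\qquad
\|g\|_{\alpha;U}\leq C(\nu)\left(\|g\|_{0;U}+\Lip_Ug\right).
\end{equation}
By \eqref{eq:Distances}, the $C^\alpha_s$ norm is equivalent to the usual $C^\alpha$ norm on any set where $x_d$ lies between two positive constants. On such sets we use the following classical result.

\begin{thm}[Interior Schauder estimate for a strictly elliptic operator]
\label{thm:Classical}
\cite[Corollary 6.3]{GT}
Let $\Omega'\subset\Omega\subset\RR^d$ be bounded convex open sets with $\dist(\Omega',\partial\Omega)\geq\delta>0$. Let $P=\bar a^{ij}D_{ij}+\bar b^iD_i+\bar c$, where $\bar a\geq\lambda I$ for some $\lambda>0$ and the coefficients have $C^\alpha(\bar\Omega)$ norms at most $K$. Then
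$$
\|u\|_{C^{2,\alpha}(\bar\Omega')}\leq C\left(\|Pu\|_{C^\alpha(\bar\Omega)}+\|u\|_{C(\bar\Omega)}\right),\quad\forall\,u\in C^{2,\alpha}(\bar\Omega),
$$
where $C=C(\alpha,d,\delta,\lambda,K,\diam\Omega)$.
\end{thm}

\section{Affine approximation near the degenerate boundary}
\label{sec:Affine}
In this section and the next, we work under the following assumption.

\begin{hyp}[Constant coefficients and inward drift]
\label{hyp:Constant}
The operator $L=x_d\,a^{ij}D_{ij}+b^iD_i$ has constant coefficients, with $a$ symmetric, $a\geq\lambda_0I$, $|a|+|b|\leq\Lambda$, and $b^d\geq b_0$.
\end{hyp}

\begin{prop}[Affine approximation]
\label{prop:Affine}
Assume Hypothesis \ref{hyp:Constant}. Let $u\in C^{2+\alpha}_s(\bar\HH)$ have compact support in $\bar\HH$, and put $M:=[Gu]_\HH$ and $F:=[Lu]_\HH$. For each $T\geq2$, there is an affine function $p$ such that
\begin{equation}
\label{eq:Affine}
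\|u-p\|_{0;Q_2}+\|L(u-p)\|_{0;Q_2}\leq C\left(T^{\alpha-1}M+T^5F\right),
\end{equation}
where $C$ does not depend on $T$.
\end{prop}

\begin{proof}
Fix a smooth, even function $\varphi\geq0$ on $\RR^{d-1}$ with integral one and support in the unit ball. Define
$$
v(x):=\int_{\RR^{d-1}}u(x'-T\zeta,x_d)\,\varphi(\zeta)\,d\zeta,
\qquad
p(x):=v(0)+Dv(0)\cdot x.
$$
Then $v$ belongs to $C^{2+\alpha}_s(\bar\HH)$ and has compact support. Since $L$ commutes with translations in $x'$, the function $Lv$ is the corresponding average of $Lu$. Thus \eqref{eq:Euclidean} gives
\begin{equation}
\label{eq:Lv}
|Lu(x)-Lv(x)|\leq FT^\gamma,\qquad|Lv(x)-Lv(0)|\leq F|x|^\gamma,\quad\forall\,x\in\HH.
\end{equation}

\setcounter{step}{0}
\begin{step}[Estimate of $u-v$]
Lemma \ref{lem:Boundary} and \eqref{eq:Euclidean} give $|D^2u|\leq Mx_d^{\gamma-1}$ on $\HH$. Expand $u(x'-T\zeta,x_d)$ about $x$ by Taylor's formula. The linear term integrates to zero because $\varphi$ is even, and so
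$$
|u-v|\leq T^2Mx_d^{\gamma-1}\quad\text{on }\HH.
$$
At height $x_d=T^4$, the right-hand side equals $T^{2\alpha-2}M$. The maximum principle (Lemma \ref{lem:MaximumPrinciple} with $H=T^4$) and \eqref{eq:Lv} now yield
\begin{equation}
\label{eq:Remainder}
|u-v|\leq T^{2\alpha-2}M+b_0^{-1}T^{4+\gamma}F\quad\text{on }\{0\leq x_d\leq T^4\}\supset Q_2.
\end{equation}
\end{step}

\begin{step}[Estimate of $q:=v-p$]
We have $q(0)=0$ and $Dq(0)=0$. By Lemma \ref{lem:Boundary}, $Lp=b\cdot Dv(0)=Lv(0)$, so \eqref{eq:Lv} gives
\begin{equation}
\label{eq:Lq}
|Lq|\leq CF\quad\text{on }Q_2.
\end{equation}
Let $i<d$. Moving the derivative $D_i$ onto $\varphi$ and using $\int D_i\varphi=0$, we find that
$$
DD_iq(x)=D_iDv(x)=\frac1T\int_{\RR^{d-1}}\bigl(Du(x'-T\zeta,x_d)-Du(x)\bigr)D_i\varphi(\zeta)\,d\zeta.
$$
From \eqref{eq:Euclidean} and $D_iq(0)=0$, it follows that
\begin{equation}
\label{eq:Tangential}
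|DD_iq|+|D_iq|\leq CT^{\gamma-1}M\quad\text{on }Q_2,\quad\forall\,i<d.
\end{equation}
This bounds every term of $Lq$ that contains a tangential derivative. Hence, by \eqref{eq:Lq},
$$
|a^{dd}x_dD_{dd}q+b^dD_dq|\leq E:=C\left(T^{\gamma-1}M+F\right)\quad\text{on }Q_2.
$$
With $\kappa:=b^d/a^{dd}>0$, this reads $|D_d(x_d^\kappa D_dq)|\leq Ex_d^{\kappa-1}/a^{dd}$. Since $D_dq$ is bounded, $x_d^\kappa D_dq$ vanishes at $x_d=0$, and integrating from there gives $|D_dq|\leq E/b^d$ on $Q_2$. Together with \eqref{eq:Tangential} and $q(0)=0$, this shows that
\begin{equation}
\label{eq:Average}
|q|\leq C\left(T^{\gamma-1}M+F\right)\quad\text{on }Q_2.
\end{equation}
\end{step}

Now write $u-p=(u-v)+q$. The bound for $u-p$ follows from \eqref{eq:Remainder} and \eqref{eq:Average}, because $2\alpha-2$ and $\gamma-1$ are both less than $\alpha-1$. The bound for $L(u-p)$ follows from \eqref{eq:Lv} and \eqref{eq:Lq}.
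\end{proof}

\section{A priori Schauder estimate for operators with constant coefficients}
\label{sec:Model}
To estimate a H\"older quotient, we raise both points by a small fraction of the distance between them. This changes the quotient by at most half of the seminorm, and it moves both points into a region where Theorem \ref{thm:Classical} applies.

\begin{thm}[Schauder estimate on the half-space for constant coefficients]
\label{thm:Model}
Assume Hypothesis \ref{hyp:Constant}. If $u\in C^{2+\alpha}_s(\bar\HH)$ has compact support in $\bar\HH$, then
$$
[Gu]_\HH\leq C\,[Lu]_\HH.
$$
\end{thm}

\begin{proof}
Let $M$ and $F$ be as in Proposition \ref{prop:Affine}, let $T\geq2$, and let $x,y\in\HH$ be distinct. For $z\in\partial\HH$ and $r>0$, replacing $u$ by $r^{-1-\gamma}u(z+r\,\cdot)$ replaces $Gu$ and $Lu$ by $r^{-\gamma}(Gu)(z+r\,\cdot)$ and $r^{-\gamma}(Lu)(z+r\,\cdot)$. Since $s(z+rx,z+ry)^\alpha=r^\gamma s(x,y)^\alpha$, this preserves their H\"older quotients, and hence $M$ and $F$. In estimating the quotient of $Gu$ at $x,y$, we may therefore assume that
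$$
x'=0\quad\text{and}\quad x_d+y_d+\sigma=1,\quad\text{where }\sigma:=|x-y|.
$$
Then $s(x,y)=\sigma$. Because $|x_d-y_d|\leq\sigma$, both $x_d+\sigma$ and $y_d+\sigma$ are at least $1/2$.

Define $\theta\in(0,1)$ by $\theta^\gamma=1/4$, and put
$$
\Omega':=(-1,1)^{d-1}\times(\theta/2,1),\qquad\Omega:=(-2,2)^{d-1}\times(\theta/4,2)\subset Q_2.
$$
The points $\tilde x:=x+\theta\sigma e_d$ and $\tilde y:=y+\theta\sigma e_d$ lie in $\Omega'$. We have $s(x,\tilde x)=\theta\sigma/\sqrt{2\tilde x_d}\leq\theta^{1/2}\sigma$, and likewise for $y$, so
\begin{equation}
\label{eq:Raise}
|Gu(x)-Gu(\tilde x)|+|Gu(y)-Gu(\tilde y)|\leq2\theta^\gamma M\sigma^\alpha=\tfrac12M\sigma^\alpha.
\end{equation}
Let $p$ be given by Proposition \ref{prop:Affine}. Both $Gp$ and $Lp$ are constant; in particular, the $C^\alpha(\bar\Omega)$ seminorm of $L(u-p)$ is at most $CF$, by \eqref{eq:Distances}. Since $|\tilde x-\tilde y|=\sigma$, Theorem \ref{thm:Classical} and \eqref{eq:Affine} give
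$$
|Gu(\tilde x)-Gu(\tilde y)|\leq C\|u-p\|_{C^{2,\alpha}(\bar\Omega')}\,\sigma^\alpha
\leq C\left(T^{\alpha-1}M+T^5F\right)\sigma^\alpha.
$$
Add \eqref{eq:Raise}, divide by $\sigma^\alpha$, and take the supremum over all pairs of points to obtain
$$
M\leq\tfrac12M+C\left(T^{\alpha-1}M+T^5F\right).
$$
As $M$ is finite, the result follows on choosing $T$ so that $CT^{\alpha-1}\leq1/4$.
\end{proof}

\section{A priori Schauder estimates for operators with variable coefficients}
\label{sec:Variable}
We first localize Theorem \ref{thm:Model} and allow the coefficients to vary. A covering argument and an induction on $k$ then give Theorem \ref{thm:Main}.

\subsection{Local estimate at the degenerate boundary}

\begin{prop}[Local Schauder estimate for variable coefficients]
\label{prop:Local}
There is a constant $\rho_0=\rho_0(\alpha,b_0,d,\lambda_0,\Lambda)\in(0,1]$ with the following property. If $0<\rho\leq\rho_0$ and $A$ satisfies \eqref{eq:Holder}--\eqref{eq:Drift} with $k=0$ and $\sO=Q_\rho$, then
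$$
\|u\|_{2+\alpha;Q_{\rho/2}}\leq C\left(\|Au\|_{\alpha;Q_\rho}+\|u\|_{0;Q_\rho}\right),\quad\forall\,u\in C^{2+\alpha}_s(\bar Q_\rho),
$$
where $C$ depends also on $\rho$.
\end{prop}

\begin{proof}
We freeze the coefficients at the origin and then insert a cutoff function.

\setcounter{step}{0}
\begin{step}[Functions with small support]
Let $R\leq\rho$ and suppose that $v\in C^{2+\alpha}_s(\bar Q_R)$ vanishes near $\overline{\partial_1Q_R}$. Extend $v$ by zero to $\HH$. This does not change the seminorms of $v$, $Gv$, or linear combinations of their components, because $s(x,\cdot)$ increases along segments issuing from $x$. Let $L:=x_d\,a^{ij}(0)D_{ij}+b^i(0)D_i$ and $M:=[Gv]_\HH$. Since $v$ and $Gv$ vanish somewhere in $Q_R$, inequalities \eqref{eq:Euclidean} and \eqref{eq:Product} give
\begin{equation}
\label{eq:Small}
\|v\|_{\alpha;Q_R}+\|Gv\|_{0;Q_R}\leq C\rho^\gamma M.
\end{equation}
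On $Q_R$ we have $|a-a(0)|+|b-b(0)|\leq C\rho^\gamma$ and
$$
Lv=-Av+\bigl(a^{ij}(0)-a^{ij}\bigr)x_dD_{ij}v+\bigl(b^i(0)-b^i\bigr)D_iv+cv.
$$
Theorem \ref{thm:Model}, \eqref{eq:Product}, and \eqref{eq:Small} therefore yield $M\leq C[Av]_{Q_R}+C\rho^\gamma M$, with $C$ independent of $R$ and $\rho$. Choose $\rho_0$ so that $C\rho_0^\gamma\leq1/2$. Using \eqref{eq:Small} once more, we conclude that
\begin{equation}
\label{eq:SmallSupport}
\|v\|_{2+\alpha;Q_R}\leq C[Av]_{Q_R}.
\end{equation}
\end{step}

\begin{step}[Localization]
In this step, constants may depend on $\rho$. Put $\Phi(r):=\|u\|_{2+\alpha;Q_r}$ and $N:=\|Au\|_{\alpha;Q_\rho}+\|u\|_{0;Q_\rho}$. Given $r\in(0,\rho)$, let $\delta:=(\rho-r)/2$ and $R:=\rho-\delta\geq\rho/2$. Choose a smooth function $\eta$, compactly supported in $(-R,R)^d$, with $\eta=1$ on $Q_r$ and $|D^l\eta|\leq C\delta^{-l}$ for $0\leq l\leq3$. Then
$$
A(\eta u)=\eta Au-2a^{ij}(D_i\eta)\,x_dD_ju-\left(x_d\,a^{ij}D_{ij}\eta+b^iD_i\eta\right)u.
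$$
Apply \eqref{eq:SmallSupport} to $\eta u$, and then use \eqref{eq:Product} and Lemma \ref{lem:Interpolation}. For all $\eps\in(0,1)$, we get
\begin{align*}
\Phi(r)&\leq C\delta^{-3}\left(N+\|u\|_{\alpha;Q_R}+\|x_dDu\|_{\alpha;Q_R}\right)
\\
&\leq C_1\delta^{-3}\left(\eps\Phi(R)+\eps^{-m}N\right),
\end{align*}
where $C_1\geq1$ does not depend on $r$ or $\eps$. Let $n:=3m+3$ and take $\eps:=2^{-n-1}\delta^3/C_1$. Multiplying by $(\rho-r)^n=2^n\delta^n$ gives
$$
(\rho-r)^n\Phi(r)\leq\tfrac12(\rho-R)^n\Phi(R)+CN.
$$
The supremum of $(\rho-r)^n\Phi(r)$ over $r\in(0,\rho)$ is finite, and so it is at most $2CN$.
\end{step}
Taking $r=\rho/2$ completes the proof.
\end{proof}

\subsection{Arbitrary open subsets and higher-order estimates}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
A segment from a point of $\sO'$ to a point of $\HH\setminus\sO$ meets both $\partial_1\sO'$ and $\partial_1\sO$, so its length is at least $d_0$. Writing $B_r(x)$ for the open Euclidean ball, we thus have
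\begin{equation}
\label{eq:Separation}
B_{d_0}(x)\cap\HH\subset\sO,\quad\forall\,x\in\sO',
\end{equation}
and consequently $B_{d_0}(x)\cap\bar\HH\subset\underline\sO$. We prove \eqref{eq:Main} by induction on $k$, for all operators and all pairs $(\sO',\sO)$, with \eqref{eq:Separation} in place of the hypothesis on $\dist(\partial_1\sO',\partial_1\sO)$. Constants now have the dependence stated in the theorem. We may assume that $N:=\|Au\|_{k,\alpha;\sO}+\|u\|_{0;\sO}$ is finite.

\setcounter{step}{0}
\begin{step}[The case $k=0$]
Let $\rho:=\min\{\rho_0,d_0/(2\sqrt d)\}$ and $x\in\sO'$. If $x_d<\rho/4$, apply Proposition \ref{prop:Local} on the box $(x',0)+Q_\rho$, whose closure lies in $\underline\sO$. If $x_d\geq\rho/4$, apply Theorem \ref{thm:Classical} to $-A$ on the balls $B_{\rho/16}(x)\subset B_{\rho/8}(x)$, where the last coordinate lies between $\rho/8$ and $\nu$. In either case,
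$$
\|u\|_{2+\alpha;B_{\rho/16}(x)\cap\HH}\leq CN.
$$
This bounds $u$ and $Gu$ on $\sO'$, as well as their H\"older quotients at points $x,y\in\sO'$ with $|x-y|<\rho/16$. For all other pairs, $s(x,y)\geq1/C$ by \eqref{eq:Distances}, and the supremum bounds suffice.
\end{step}

\begin{step}[From $k-1$ to $k$]
Let $\sO_j:=\{x\in\HH:\dist(x,\sO')<jd_0/3\}$ for $j=1,2$. The pairs $(\sO',\sO_1)$, $(\sO_1,\sO_2)$, and $(\sO_2,\sO)$ satisfy \eqref{eq:Separation} with $d_0/3$ in place of $d_0$. Since $\underline{\sO_j}\subset\underline\sO$, the hypotheses on $A$ and $u$ hold on $\sO_j$. The induction hypothesis for $(\sO_2,\sO)$ gives
\begin{equation}
\label{eq:Lower}
\|u\|_{k-1,2+\alpha;\sO_2}\leq CN.
\end{equation}
For $1\leq l\leq d$, the function $D_lu$ lies in $C^{k-1,2+\alpha}_s(\underline\sO)$, and differentiating \eqref{eq:A} gives
\begin{equation}
\label{eq:Differentiated}
AD_lu=g_l+\delta_{ld}\,a^{ij}D_{ij}u,
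\end{equation}
where $\delta_{ld}$ is the Kronecker symbol and
$$
g_l:=D_l(Au)+(D_la^{ij})\,x_dD_{ij}u+(D_lb^i)D_iu-(D_lc)u.
$$
By the Leibniz rule and \eqref{eq:Product}, the norm in \eqref{eq:Lower} controls the $C^{k-1,\alpha}_s(\bar\sO_2)$ norms of $u$, $Du$, and $x_dD^2u$. Hence
$$
\|g_l\|_{k-1,\alpha;\sO_2}+\|D_lu\|_{0;\sO_2}\leq CN.
$$
When $l<d$, we have $AD_lu=g_l$, and the induction hypothesis for $(\sO_1,\sO_2)$ gives
\begin{equation}
\label{eq:HigherTangential}
\|D_lu\|_{k-1,2+\alpha;\sO_1}\leq CN,\quad\forall\,l<d.
\end{equation}
In particular, $\|D_{ij}u\|_{k-1,\alpha;\sO_1}\leq CN$ whenever $(i,j)\neq(d,d)$. When $l=d$, we write \eqref{eq:Differentiated} as
$$
\bigl(A-a^{dd}D_d\bigr)D_du=g_d+\sum_{(i,j)\neq(d,d)}a^{ij}D_{ij}u.
$$
The right-hand side has $C^{k-1,\alpha}_s(\bar\sO_1)$ norm at most $CN$. The operator on the left has the form \eqref{eq:A}, with $b^d$ replaced by $b^d+a^{dd}\geq b^d$, so it satisfies \eqref{eq:Holder}--\eqref{eq:Drift} with $2\Lambda$ in place of $\Lambda$. The induction hypothesis for $(\sO',\sO_1)$ gives $\|D_du\|_{k-1,2+\alpha;\sO'}\leq CN$. Combining this with \eqref{eq:Lower} and \eqref{eq:HigherTangential}, we obtain
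$$
\|u\|_{k,2+\alpha;\sO'}\leq\|u\|_{\alpha;\sO'}+\sum_{l=1}^d\|D_lu\|_{k-1,2+\alpha;\sO'}\leq CN.
$$
\end{step}
This closes the induction and proves the theorem.
\end{proof}

\appendix

\section{Weak maximum principle on a slab}
\label{sec:MaximumPrinciple}
Maximum principles without data on the degenerate boundary hold in great generality \cite{Feehan}. We need only the simplest case.

\begin{lem}[Maximum principle estimate]
\label{lem:MaximumPrinciple}
Assume Hypothesis \ref{hyp:Constant}. If $w\in C^{2+\alpha}_s(\bar\HH)$ has compact support in $\bar\HH$ and $H>0$, then
$$
\sup_{0\leq x_d\leq H}|w|\leq\sup_{x_d=H}|w|+\frac H{b_0}\|Lw\|_{0;\HH}.
$$
\end{lem}

\begin{proof}
Let $K>\|Lw\|_{0;\HH}$ and $W:=\pm w+Kx_d/b_0$, so that $LW>0$ on $\bar\HH$. For large $|x'|$, the function $W$ depends only on $x_d$, and so it attains its maximum over $\{0\leq x_d\leq H\}$. At a maximum point with $0<x_d<H$, we would have $DW=0$ and $D^2W\leq0$, whence $LW\leq0$. At a maximum point with $x_d=0$, we would have $D_iW=0$ for $i<d$ and $D_dW\leq0$, whence $LW=b^dD_dW\leq0$ by Lemma \ref{lem:Boundary}. The maximum is therefore attained where $x_d=H$, and $\pm w\leq W\leq\sup_{x_d=H}|w|+KH/b_0$ on the slab. Now let $K$ decrease to $\|Lw\|_{0;\HH}$.
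\end{proof}

\section{Boundary values and interpolation in weighted H\"older spaces}
\label{sec:Interpolation}
Parabolic forms of the next two lemmas appear in \cite[Proposition I.12.1]{DH} and \cite[Lemmas 3.1 and 3.2]{FPparabolic}.

\begin{lem}[Boundary values of the weighted Hessian]
\label{lem:Boundary}
If $u\in C^{2+\alpha}_s(\bar\HH)$, then the continuous extension of $x_dD^2u$ vanishes on $\partial\HH$.
\end{lem}

\begin{proof}
Let $z\in\partial\HH$ and $t>0$. By the Mean Value Theorem,
$$
D_iu(z+te_d+te_j)-D_iu(z+te_d)=tD_{ij}u(\xi)
$$
for some $\xi\in\HH$ with $\xi_d\leq|\xi-z|\leq2t$. The left-hand side tends to zero with $t$, because $Du$ is continuous on $\bar\HH$. Hence so does $\xi_dD_{ij}u(\xi)$.
\end{proof}

\begin{lem}[Interpolation inequality]
\label{lem:Interpolation}
There are positive constants $m=m(\alpha)$ and $C=C(\alpha,d)$ such that, for all $R\in(0,1]$, $\eps\in(0,1)$, and $u\in C^{2+\alpha}_s(\bar Q_R)$,
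$$
\|u\|_{\alpha;Q_R}+\|x_dDu\|_{\alpha;Q_R}\leq\eps\|u\|_{2+\alpha;Q_R}+C(\eps R)^{-m}\|u\|_{0;Q_R}.
$$
\end{lem}

\begin{proof}
All norms are taken over $Q_R$. Let $0<t<R/2$. For each $x\in Q_R$ and each $j$, one of the points $x\pm te_j$ lies in $Q_R$. The Mean Value Theorem and \eqref{eq:Euclidean} therefore give
\begin{equation}
\label{eq:Landau}
\|Dg\|_0\leq C\left(t^\gamma[Dg]+t^{-1}\|g\|_0\right),\quad\forall\,g\in C^{1,\alpha}_s(\bar Q_R).
\end{equation}
Put $W:=(u,x_dDu)$ and $\Phi:=\|u\|_{2+\alpha}$, and note that $[DW]\leq C\Phi$. Applying \eqref{eq:Landau} to $u$, with $t^{1+1/\gamma}$ in place of $t$, we get
$$
\|W\|_0\leq C\left(t^{1+\gamma}\Phi+t^{-1-1/\gamma}\|u\|_0\right).
$$
Now apply \eqref{eq:Landau} to the components of $W$ and use \eqref{eq:Product} to obtain
$$
\|u\|_\alpha+\|x_dDu\|_\alpha\leq C\left(\|W\|_0+\|DW\|_0\right)\leq C_2\left(t^\gamma\Phi+t^{-2-1/\gamma}\|u\|_0\right),
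$$
with $C_2=C_2(\alpha,d)\geq1$. The choice $t=(R/2)(\eps/C_2)^{1/\gamma}$ gives the result, with $m=(2+1/\gamma)/\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DH}
P.~Daskalopoulos and R.~Hamilton, \emph{Regularity of the free boundary for the porous medium equation}, J. Amer. Math. Soc. \textbf{11} (1998), 899--965.

\bibitem{DJV}
H.~Dong, S.~Jeon, and S.~Vita, \emph{Schauder type estimates for degenerate or singular elliptic equations with DMO coefficients}, arXiv:2311.06846.

\bibitem{DK}
H.~Dong and S.~Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 481--500, arXiv:1005.1429.

\bibitem{EM}
C.~L. Epstein and R.~Mazzeo, \emph{Degenerate diffusion operators arising in population biology}, Annals of Mathematics Studies, Princeton University Press, Princeton, NJ, 2013.

\bibitem{Feehan}
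P.~M.~N. Feehan, \emph{Maximum principles for boundary-degenerate second-order linear elliptic differential operators}, arXiv:1204.6613.

\bibitem{FPparabolic}
P.~M.~N. Feehan and C.~A. Pop, \emph{A Schauder approach to degenerate-parabolic partial differential equations with unbounded coefficients}, J. Differential Equations \textbf{254} (2013), 4401--4445, arXiv:1112.4824.

\bibitem{FP}
P.~M.~N. Feehan and C.~A. Pop, \emph{Schauder a priori estimates and regularity of solutions to boundary-degenerate elliptic linear second-order partial differential equations}, J. Differential Equations \textbf{256} (2014), 895--956, arXiv:1210.6727.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, second ed., Springer, New York, 1983.

\bibitem{JTXZ}
T.~Jin, X.~Tu, J.~Xiong, and Z.~Zheng, \emph{Schauder estimates for the linearized very fast diffusion equations in bounded domains}, arXiv:2608.28983.

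\bibitem{KLY}
T.~Kim, K.-A. Lee, and H.~Yun, \emph{Generalized Schauder theory and its application to degenerate/singular parabolic equations}, arXiv:2304.08734.

\bibitem{Koch}
H.~Koch, \emph{Non-Euclidean singular integrals and the porous medium equation}, Habilitation Thesis, University of Heidelberg, 1999.

\bibitem{Krylov}
N.~V. Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces}, American Mathematical Society, Providence, RI, 1996.

\bibitem{Pop}
C.~A. Pop, \emph{$C^0$-estimates and smoothness of solutions to the parabolic equation defined by Kimura operators}, arXiv:1406.0742.

\bibitem{STV}
Y.~Sire, S.~Terracini, and S.~Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions}, arXiv:1904.02143.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

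\end{thebibliography}

\end{document}
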